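\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\angles}[1]{\langle#1\rangle}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}

\title[A short proof that $c_0$ coarsely embeds into a separable dual]{A Short Proof that $c_0$ Coarse-Lipschitz Embeds\\ into a Separable Dual Banach Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
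Sar\i\ showed that the Lipschitz-free space $\F(G)$ over the integer grid $G\subset c_0$ embeds into a fixed separable dual space with distortion $2(1+\eta)$ for every $\eta>0$. We give a short, self-contained proof that also allows $\eta=0$. The predual is the closed span of an explicit family of indicator functions on $G$. A counting argument shows that its dual is separable, and a telescoping sum shows that it is $2$-norming. No Schauder basis and no annular decomposition is needed. It follows that the optimal coarse-Lipschitz distortion of $c_0$ into separable duals, which equals two, is attained. A weighted version of the sum shows that $\F(G)$ itself is within Banach--Mazur distance $2+\varepsilon$ of a separable dual, for every $\varepsilon>0$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Kalton \cite{Kalton2007}, a Banach space whose iterated duals are all separable contains no coarse copy of $c_0$. Braga, Lancien, Petitjean, and Proch\'azka \cite[Problems 1.2 and 1.3]{BLPP} asked whether a separable dual space can contain a coarse, or even a coarse-Lipschitz, copy of $c_0$. Sar\i\ \cite{Sari} recently proved that it can. His main theorem \cite[Theorem 5]{Sari} concerns the grid $G$ of finitely supported integer sequences. It provides a separable dual space $Z$ and, for each $\eta>0$, a linear map $T_\eta:\F(G)\to Z$ with
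\[
\norm\mu\le\norm{T_\eta\mu}\le2(1+\eta)\norm\mu .
\]
He also showed that the constant two cannot be lowered.

The proof in \cite{Sari}, the only earlier one known to us, treats each ball of $G$ separately. It enumerates the ball in a special order and builds commuting retractions, which give a Schauder basis of the free space over the ball. This basis is shown to be equivalent to that of $\ell_1$, so the duality theorem for boundedly complete bases applies. The balls are then assembled by Kalton's annular decomposition \cite[Proposition 4.3]{Kalton2004}, at the cost of the factor $1+\eta$.

Here we write down a predual for the whole grid at once. Let $p:G\to G$ be Sar\i's parent map, which lowers the modulus of each nonzero coordinate by one. Let $X\subset\Lip_0(G)$ be the closed span of the indicator functions of the sets
\[
\{x\in G:p^kx=a\},\qquad k\ge0,\quad a\in G\setminus\{0\}.
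\]
Each of these sets lies in a sphere, and each point $x$ lies in exactly $\norm x$ of them. This alone forces $X^*$ to be separable (Proposition~\ref{prop:separable}). A telescoping sum shows that $X$ is $2$-norming for $\F(G)$ (Proposition~\ref{prop:norming}). Together, these two propositions give Sar\i's theorem with $\eta=0$ (Theorem~\ref{thm:main}). Their proofs use only the Hahn--Banach and Banach--Alaoglu theorems and the identity $C(K)^*=\ell_1(K)$ for a countable compact space $K$.

The rest of the note is not needed for the main theorem. In \cite[Corollary 6]{Sari}, following a suggestion of Medina, results of Aliaga and Medina \cite{AM} and Pe{\l}czy\'nski's decomposition method are used to show that $\F(G)$ is isomorphic to a separable dual. Corollary~\ref{cor:dual} proves this directly, with constant $2+\varepsilon$. Section~\ref{sec:lower} contains Sar\i's lower bound, in a form that avoids Rosenthal's theorem.

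Several ingredients come from earlier work. The parent map, the retraction that follows $p$ until it enters a finite set, and its Lipschitz constant two are due to Sar\i. Lemma~\ref{lem:retraction} is a special case of his construction in which an explicit formula is available. Retractions of this general kind were used to build bases by H\'ajek and Novotn\'y \cite{HN}. Representing Lipschitz functions by their difference quotients goes back to de Leeuw \cite{deLeeuw}, and our count is modelled on the familiar proof that the Schreier family \cite{Schreier} is compact. Slowly varying cutoffs are a standard device, also underlying Kalton's decomposition. Compact topologies on \emph{bounded} uniformly discrete spaces were used to produce preduals in \cite{GLPPRZ,BLPP}; see also \cite[Remark 11]{Sari}. Our contribution is the space $X$, together with the observation that a single count handles all of the unbounded space $G$.

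\medskip
\noindent\textbf{Use of generative AI.} The arguments and text of this note were produced by an AI model.

\section{Preliminaries}

All Banach spaces are real.

\subsection{The grid and coarse-Lipschitz embeddings}
We give $G=\Z^{<\omega}\subset c_0$ the metric $d(x,y)=\norm{x-y}$, where $\norm\cdot$ is the supremum norm. Points $x,y\in G$ are joined by a path of $d(x,y)$ steps of length one: at each step, change by one every coordinate that still differs from that of $y$, in the direction of $y$. Hence the Lipschitz constant of any $f:G\to\R$ is
\begin{equation}\label{eq:adjacent}
\Lip(f)=\sup\{|f(x)-f(y)|:d(x,y)=1\}.
\end{equation}

A map $\Phi$ from $c_0$ to a Banach space is a \emph{coarse-Lipschitz embedding} if, for some $\alpha,L>0$ and $C\ge0$,
\begin{equation}\label{eq:cl}
\alpha\norm{x-y}-C\le\norm{\Phi(x)-\Phi(y)}\le L\norm{x-y}+C\qquad(x,y\in c_0).
\end{equation}
The infimum of the possible ratios $L/\alpha$ is its \emph{coarse-Lipschitz distortion}. Coordinatewise rounding defines a map $Q:c_0\to G$ with $\norm{Qx-x}\le1/2$, so $Q$ changes distances by at most one.

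\subsection{Lipschitz-free spaces}
We write $\Lip_0(G)$ for the Banach space of Lipschitz functions $f:G\to\R$ with $f(0)=0$, normed by $\Lip(f)$. The free space $\F(G)$ is the closed span in $\Lip_0(G)^*$ of the evaluations $\delta(x)$, $x\in G$. They satisfy $\norm{\delta(x)-\delta(y)}=d(x,y)$. Finite linear combinations of evaluations are called \emph{finitely supported}. See \cite{Weaver} for background.

\section{A space of indicator functions}

The iterates of the parent map $p:G\to G$ are given by
\[
(p^kx)_i=\sgn(x_i)(|x_i|-k)_+\qquad(k=0,1,2,\dots).
\]
The function $\sgn(s)(|s|-k)_+$ is $1$-Lipschitz in each of the variables $s$ and $k$. Thus
\begin{equation}\label{eq:parent}
d(p^kx,p^ly)\le d(x,y)+|k-l|,\qquad \norm{p^kx}=(\norm x-k)_+ .
\end{equation}
For $k\ge0$ and $a\in G\setminus\{0\}$, let $u_{k,a}\in\Lip_0(G)$ be the indicator function of $\{x\in G:p^kx=a\}$. We call these countably many functions the \emph{generators}, and we let $X$ be their closed linear span in $\Lip_0(G)$. The second formula in \eqref{eq:parent} gives two facts.
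\begin{enumerate}
\item[(a)] If $u_{k,a}(x)\ne0$, then $\norm x=\norm a+k$.
\item[(b)] Exactly $\norm x$ generators are nonzero at $x$, namely $u_{k,p^kx}$ for $0\le k<\norm x$.
\end{enumerate}
Let $K\subset B_{X^*}$ be the weak$^*$ closure of
\[
K_0=\{(\delta(x)-\delta(y))|_X:d(x,y)=1\}.
\]

\begin{proposition}\label{prop:separable}
Every $\kappa\in K$ vanishes on all but finitely many generators. The set $K$ is countable, and its linear span is norm dense in $X^*$. In particular, $X^*$ is separable.
\end{proposition}

\begin{proof}
Suppose that $\kappa(u_{k,a})\ne0$, and put $m=\norm a+k$. If an element $(\delta(x)-\delta(y))|_X$ of $K_0$ is nonzero on $u_{k,a}$, then by (a) one of $x,y$ has norm $m$, so the other has norm at most $m+1$. By (b), this element is nonzero on at most $2m+1$ generators. The same bound holds for $\kappa$, because being nonzero on $u_{k,a}$ and on $2m+1$ other given generators is a weak$^*$ open condition that no element of $K_0$ satisfies.

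The elements of $K_0$, and hence those of $K$, take only the values $-1,0,1$ on generators. A functional on $X$ is determined by these values, so $K$ is countable. It is also weak$^*$ compact. By \eqref{eq:adjacent}, evaluation embeds $X$ isometrically into $C(K)$. The adjoint maps $C(K)^*=\ell_1(K)$ onto $X^*$ and sends the point mass at $\kappa$ to $\kappa$. This proves the density assertion.
\end{proof}

\section{Retractions and the norming estimate}

\begin{lemma}\label{lem:retraction}
For every nonempty finite $F\subset G$ there are a finite set $A\subset G$ containing $F$ and a $1$-Lipschitz function $t:G\to\{0,1,2,\dots\}$ such that
\begin{equation}\label{eq:entry}
p^kx\in A\iff k\ge t(x)\qquad(x\in G,\ k\ge0).
\end{equation}
The map $rx=p^{t(x)}x$ is a $2$-Lipschitz retraction of $G$ onto $A$.
\end{lemma}

\begin{proof}
Put $n_i=\max_{x\in F}|x_i|$, which is zero for large $i$. Take
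\[
A=\{x\in G:|x_i|\le n_i\text{ for all }i\},\qquad t(x)=\max_i(|x_i|-n_i)_+ .
\]
Then $t$ is $1$-Lipschitz and vanishes on $A$, and \eqref{eq:entry} follows from the formula for $p^k$. By \eqref{eq:parent},
\[
d(rx,ry)\le d(x,y)+|t(x)-t(y)|\le2d(x,y).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:norming}
For every $\mu\in\F(G)$ we have $\norm\mu\le2\norm{\mu|_X}_{X^*}$.
\end{proposition}

\begin{proof}
By density we may assume that $\mu$ is supported on a nonempty finite set $F$. Take $A,t,r$ from Lemma~\ref{lem:retraction}, and let $f\in\Lip_0(G)$ with $\Lip(f)\le1$. Fix an integer $N\ge1$ and put
\[
\lambda_k=(1-k/N)_+,\qquad g(x)=\lambda_{t(x)}f(rx).
\]
Then $g=f$ on $A$. The first factor of $g$ is $(1/N)$-Lipschitz and bounded by one. The second is $2$-Lipschitz and bounded by $M=\max_A|f|$. Hence $\Lip(g)\le2+M/N$. Telescoping, and then using \eqref{eq:entry} and $f(0)=0$, we get
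\begin{align*}
g(x)&=\sum_{k\ge t(x)}\bigl(\lambda_kf(p^kx)-\lambda_{k+1}f(p^{k+1}x)\bigr)\\
&=\sum_{k=0}^{N-1}\ \sum_{a\in A\setminus\{0\}}\bigl(\lambda_kf(a)-\lambda_{k+1}f(pa)\bigr)\,u_{k,a}(x).
\end{align*}
So $g\in X$, and
\[
\angles{\mu,f}=\angles{\mu,g}\le(2+M/N)\norm{\mu|_X}_{X^*}.
\]
Let $N\to\infty$, and then take the supremum over $f$.
\end{proof}

\section{The main theorem}

\begin{theorem}\label{thm:main}
There are a separable dual Banach space $Z$ and a linear map $T:\F(G)\to Z$ such that
\[
\norm\mu\le\norm{T\mu}\le2\norm\mu\qquad(\mu\in\F(G)).
\]
Consequently, there is a map $\Phi:c_0\to Z$ with
\[
\norm{x-y}-1\le\norm{\Phi(x)-\Phi(y)}\le2\norm{x-y}+2\qquad(x,y\in c_0).
\]
\end{theorem}

\begin{proof}
Take $Z=X^*$, $T\mu=2\mu|_X$ and $\Phi=T\circ\delta\circ Q$, and apply Propositions~\ref{prop:separable} and~\ref{prop:norming}.
\end{proof}

To make the restriction map surjective, we pass to a subspace of $X$ by means of a radial weight. Weighted evaluations are used for a different purpose in \cite{AACD}. The vectors $\beta_a$ below are weighted versions of Sar\i's edge vectors $\delta(a)-\delta(pa)$.

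\begin{corollary}\label{cor:dual}
For every $\varepsilon>0$ there is a closed subspace $Y\subset X$ such that the restriction map $S:\F(G)\to Y^*$ is a surjective isomorphism with $\norm S\norm{S^{-1}}\le2+3\varepsilon$. Thus $\F(G)$ is isomorphic to a separable dual space.
\end{corollary}

\begin{proof}
Put $w(x)=(1+\norm x)^{-\varepsilon}$. For $a\in G\setminus\{0\}$ define
\[
v_a=\sum_{k\ge0}(1+\norm a+k)^{-\varepsilon}u_{k,a},\qquad
\beta_a=\frac{\delta(a)}{w(a)}-\frac{\delta(pa)}{w(pa)}.
\]
By (a), the terms of the series are disjointly supported, so it converges uniformly. It therefore converges in $X$, since $\Lip(h)\le2\sup|h|$ for every function $h$ on $G$. Again by (a), $v_a(x)=w(x)$ if $a\in\{x,px,p^2x,\dots\}$, and $v_a(x)=0$ otherwise. Hence $\angles{\beta_b,v_a}$ is $1$ for $a=b$ and $0$ for $a\ne b$. Let $Y$ be the closed span of the $v_a$. Clearly $\norm S\le1$.

By Proposition~\ref{prop:separable}, each $\kappa\in K$ vanishes on all but finitely many $v_a$, so
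\[
\kappa|_Y=S\Bigl(\sum_a\kappa(v_a)\beta_a\Bigr).
\]
By the same proposition and the Hahn--Banach theorem, these restrictions span a dense subspace of $Y^*$. Thus $S$ has dense range.

It remains to bound $S$ from below. Take $\mu,f,A,r$ as in the proof of Proposition~\ref{prop:norming}, and put $\theta(x)=w(x)/w(rx)\in(0,1]$. Telescoping as before shows that
\[
g=\sum_{a\in A\setminus\{0\}}\angles{\beta_a,f}\,v_a\in Y
\qquad\text{satisfies}\qquad g(x)=\theta(x)f(rx).
\]
In particular, $g=f$ on $A$. Let $x,y\in G$, labelled so that $\norm{rx}\le\norm{ry}$. All four points $x,y,rx,ry$ have norm at least $\norm{rx}$, so the mean value theorem gives
\[
|\theta(x)-\theta(y)|\le|\log\theta(x)-\log\theta(y)|
\le\varepsilon\,\frac{d(x,y)+d(rx,ry)}{1+\norm{rx}}
\le\frac{3\varepsilon\,d(x,y)}{1+\norm{rx}}.
\]
Since $|f(rx)|\le\norm{rx}$, we obtain
\[
|g(x)-g(y)|\le\theta(y)|f(rx)-f(ry)|+|f(rx)|\,|\theta(x)-\theta(y)|\le(2+3\varepsilon)d(x,y).
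\]
It follows that $\norm\mu\le(2+3\varepsilon)\norm{S\mu}$ for finitely supported $\mu$, and hence for all $\mu$. The range of $S$ is therefore closed, and so equals $Y^*$.
\end{proof}

\section{Sharpness of the constant two}\label{sec:lower}

Let $G_2=\{x\in G:\norm x\le2\}$, and let $(e_k)$ be the unit vector basis of $c_0$. The next result, and the configuration of points in its proof, are from \cite[Proposition 7]{Sari}.

\begin{proposition}\label{prop:lower}
Let $E$ be a Banach space and let $D<2$. If $f:G_2\to E^*$ satisfies
\[
d(x,y)\le\norm{f(x)-f(y)}\le D\,d(x,y)\qquad(x,y\in G_2),
\]
then $E$ contains an isomorphic copy of $\ell_1$. In particular, $E^*$ is not separable.
\end{proposition}

\begin{proof}
Let $\sigma\in\{-1,1\}^\N$. The closed balls of radius $D$ centred at $f(2\sigma_ke_k)$, $k\le m$, all contain $f(\sum_{j\le m}\sigma_je_j)$. By weak$^*$ compactness, there is $z_\sigma\in E^*$ with $\norm{z_\sigma-f(2\sigma_ke_k)}\le D$ for every $k$. Note that $\norm{z_\sigma-z_{-\sigma}}\le6D$.

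As $2+D<4$, we can choose unit vectors $\xi_k\in E$ with $\angles{\xi_k,f(2e_k)-f(-2e_k)}\ge2+D$. Then
\[
\sigma_k\angles{\xi_k,z_\sigma-z_{-\sigma}}\ge2-D\qquad\text{for all $k$ and $\sigma$.}
\]
Given finitely many scalars $s_k$, choose $\sigma$ with $\sigma_ks_k=|s_k|$. Testing against $z_\sigma-z_{-\sigma}$ gives
\[
\frac{2-D}{6D}\sum_k|s_k|\le\Bigl\|\sum_ks_k\xi_k\Bigr\|\le\sum_k|s_k|.\qedhere
\]
\end{proof}

\begin{corollary}
Every coarse-Lipschitz embedding of $c_0$ into a separable dual space has distortion at least two, and the value two is attained.
\end{corollary}

\begin{proof}
Suppose that $\Phi:c_0\to E^*$ satisfies \eqref{eq:cl} with $L/\alpha<2$. For large $s$, the map $x\mapsto\Phi(sx)/(\alpha s-C)$ on $G_2$ satisfies the hypothesis of Proposition~\ref{prop:lower} with $D=(Ls+C)/(\alpha s-C)<2$. So $E^*$ is not separable. Theorem~\ref{thm:main} provides an embedding of distortion two.
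\end{proof}

\section{Further remarks}

\begin{remark}
By Corollary~\ref{cor:dual} and Proposition~\ref{prop:lower}, the infimum of the Banach--Mazur distances from $\F(G)$ to dual spaces is exactly two. We do not know whether this infimum is attained.
\end{remark}

\begin{remark}
The count in Proposition~\ref{prop:separable} also bounds the Szlenk index of $X$. Define the support of $\kappa\in K$ as the set of generators on which it is nonzero. All other points of $K$ sufficiently close to $\kappa$ have strictly larger support. If $\kappa\neq0$, the count shows that supports have bounded size near $\kappa$, so $\kappa$ has finite Cantor--Bendixson rank. Hence $K^{(\omega)}\subset\{0\}$, and $K$ is homeomorphic to an ordinal interval $[0,\gamma]$ with $\gamma\le\omega^\omega$. Samuel's formula $\Sz(C[0,\omega^\omega])=\omega^2$ (see \cite{HL}) now gives $\Sz(X)\le\omega^2$. This matches the value obtained in \cite[Remark 10]{Sari}, where it is deduced from \cite{BLPP} that no smaller index is possible.
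\end{remark}

\end{document}
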